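\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\G}{\mathbb G}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\on}[1]{\operatorname{#1}}
\newcommand{\Br}{\operatorname{Br}}

\title[Maximal tori in groups of type $F_4$]{The range of the local-global principle for maximal tori in groups of type $F_4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We characterize the fields over whose finite extensions embeddings of maximal tori in groups of type $F_4$ are detected by the real closures. Over the function field of a $p$-adic curve, $p\geq 5$, we determine exactly which groups of type $F_4$ satisfy the local-global principle for such embeddings.
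\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a semisimple group over a field $k$. The Galois group of $k$ acts on the roots of every maximal torus of $G$, and one would like to know which actions occur. If $G$ is split, every action through the Weyl group occurs, as a consequence of a theorem of Steinberg; see \cite{Kot}, \cite{Gil04}, \cite{Rag}. For other groups, the question has mostly been studied over global fields, where one can try to reduce it to the completions. This was done for classical groups in \cite{PR} and \cite{BLP}, and for groups of type $G_2$ in \cite{BGL}. T.-Y. Lee \cite{Lee} showed that, once an orientation is fixed, the Brauer--Manin obstruction is the only obstruction.

From now on all fields have characteristic different from $2$ and $3$, and $G$ is of type $F_4$. A \emph{datum} over $k$ is a pair $\alpha=(T,\Phi)$, where $T$ is a $k$-torus and $\Phi$ is a Galois-stable root system of type $F_4$ which generates the character group of $T$. The pair $(G,\alpha)$ is \emph{realizable} if there is a $k$-embedding $T\hookrightarrow G$ under which $\Phi$ becomes the set of roots of $G$. A. Fiori and F. Scavia \cite{FS}, who encode $T$ and its short roots by \'etale algebras with involution, proved that over a global field $(G,\alpha)$ is realizable if and only if it is realizable over every completion. They also showed that only the real places impose a condition.

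The purpose of this paper is to find how far their theorem extends. We begin with the version that only involves real places. Recall that a field has the \emph{strong approximation property} (SAP) if every clopen subset of its space of orderings is the set where some element is negative. This is automatic if there are no orderings.

\begin{thm}\label{realthm}
For a field $k$ of characteristic different from $2$ and $3$, the following are equivalent.
\begin{enumerate}[label=(\alph*)]
\item Over every finite extension $k'$ of $k$, a pair $(G,\alpha)$ is realizable as soon as it is realizable over all the real closures of $k'$.
\item The field $k(\sqrt{-1})$ has $\on{cd}_2\leq 2$ and $\on{cd}_3\leq 2$, and every finite extension of $k$ has SAP.
\end{enumerate}
\end{thm}

Global fields satisfy (b), so Theorem \ref{realthm} contains the theorem of Fiori and Scavia. Arbitrary algebraic extensions of $\Q$ also satisfy (b), while $\R(x,y)$ does not. That (b) implies (a) follows by combining the Hasse principle of E. Bayer-Fluckiger and R. Parimala \cite{BP} with the usual real approximation argument for tori; in virtual cohomological dimension one, compare \cite{Sch96}. The converse shows that this is the whole range.

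Our main result concerns fields of cohomological dimension three, where finite places do impose conditions. Let $k$ be a non-archimedean local field of residue characteristic $p\geq 5$, and let $K$ be the function field of a curve over $k$. We say that $(G,\alpha)$ is \emph{locally realizable} if it is realizable over the completion of $K$ at every discrete valuation. We say that $G$ \emph{satisfies the local-global principle} if every locally realizable pair $(G,\alpha)$ is realizable.

The answer depends on the Serre--Rost invariants $f_3(G)\in H^3(K,\mu_2)$ and $g_3(G)\in H^3(K,\mu_3^{\otimes 2})$. A regular projective model $\mc X$ of $K$ over the integers of $k$ is \emph{adapted to $G$} if the union of the special fiber and of the ramification divisors of $f_3(G)$ and $g_3(G)$ has simple normal crossings. Such models exist by resolution of singularities. For a point $P$ of the special fiber, let $F_P$ be the fraction field of the completed local ring of $\mc X$ at $P$. The \emph{reduction graph} has a vertex for each component of the special fiber and an edge for each crossing point. Let $\Delta(G)$ be the subgraph obtained by keeping the edges $P$ such that $g_3(G)$ is non-zero over $F_P$.

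\begin{thm}\label{mainthm}
Let $K$ be the function field of a curve over a non-archimedean local field of residue characteristic at least $5$. Let $G$ be a $K$-group of type $F_4$, and fix a model adapted to $G$. Then $G$ satisfies the local-global principle if and only if $f_3(G)=0$ and $\Delta(G)$ contains no cycle.
\end{thm}

The condition $f_3(G)=0$ means that the Albert algebra of $G$ is a first Tits construction. Blowing up a closed point does not create cycles in the reduction graph, so we obtain the following.

\begin{cor}
If $K=k(t)$, or more generally if the curve has good reduction, then $G$ satisfies the local-global principle if and only if it arises from the first Tits construction.
\end{cor}

When $f_3(G)=0$, the failure caused by cycles is only a matter of signs. For $\delta\in H^1(K,\{\pm1\})$, let $\alpha^\delta$ be the twist of $\alpha$ by $\delta$, where $-1$ acts on $T$ by inversion.

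\begin{thm}\label{twistthm}
Let $K$ be as in Theorem \ref{mainthm}, and assume that $f_3(G)=0$. If $(G,\alpha)$ is locally realizable, then $(G,\alpha^\delta)$ is realizable for some $\delta\in H^1(K,\{\pm1\})$ which is trivial over every completion.
\end{thm}

The proofs use the field patching of D. Harbater, J. Hartmann and D. Krashen \cite{HHK14}, \cite{HHK15}, and the classification of first Tits constructions by V. Chernousov, A. Lourdeaux and A. Pianzola \cite{CLP}. Cycles in the reduction graph are known to obstruct local-global principles for torsors under disconnected groups \cite{HHK15} and under tori \cite{CTPS}. The main new step is Proposition \ref{gluing}: at a crossing point, local solutions on the two branches can always be joined, up to a sign. Lemma \ref{rigid} shows that this sign cannot be avoided. We do not treat residue characteristics $2$ and $3$.

The last section contains explicit examples, one of which shows that the theorem of Fiori and Scavia does not extend to $\Q(t)$.

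\section{Preliminaries on groups of type $F_4$ and their maximal tori}

In this section and the next two, $k$ is an arbitrary field of characteristic different from $2$ and $3$. We write $M\{\ell\}$ for the $\ell$-primary part of an abelian group $M$.

\subsection{Cohomological invariants}
Let $G=\on{Aut}(J)$, where $J$ is an Albert algebra. We use the following results; general references are \cite[\S\S 37--40]{KMRT} and \cite{GMS}.
\begin{enumerate}[label=(F\arabic*)]
\item We have $g_3(G)=0$ if and only if $J$ is reduced, that is, $J\cong H_3(O,\gamma)$ for an octonion algebra $O$. Then $f_3(G)$ is the class of the norm form of $O$, and $G$ is determined by this form together with a $5$-fold Pfister form. The group $G$ is split if and only if $f_3(G)=g_3(G)=0$.
\item We have $f_3(G)=0$ if and only if $J$ is a first Tits construction $J(D,\lambda)$, and then $g_3(G)=[D]\cup(\lambda)$. Two groups with $f_3=0$ and the same $g_3$ are isomorphic \cite[Theorem 3.7]{CLP}.
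\item Up to sign, $g_3$ is the $3$-primary part of the Rost invariant.
\item If $G$ contains a split torus of rank $2$, then $G$ is split \cite{Tits}.
\item Let $D$ be a central simple algebra of degree $3$. Then $[D]\cup(\lambda)=0$ if and only if $\lambda$ is a reduced norm \cite{MS}. The classes of $H^3(k,\mu_3^{\otimes2})$ which vanish over the function field of the Severi--Brauer variety of $D$ are those of the form $[D]\cup(\lambda)$; see \cite{Sus}, \cite{Pey}.
\end{enumerate}

\subsection{The map $q$}
The automorphism group of the root system $F_4$ is its Weyl group $W$, which has order $2^7\cdot 3^2$ and contains $-1$. Thus data are the same as $W$-torsors. Fix a datum $\alpha=(T,\Phi)$, and let $\Gamma\subseteq W$ be the image of the Galois group. The group $H^1(k,T)$ is killed by $|\Gamma|$.

Let $\mc E(k)$ be the set of isomorphism classes of pairs $e=(G_e,j)$, where $G_e$ is of type $F_4$ and $j:T\hookrightarrow G_e$ realizes $\alpha$. It contains a pair with $G_e$ split; see \cite{Gil04}, \cite{Rag}. All pairs become isomorphic over a separable closure, and the automorphism group of a pair is $T$. Therefore twisting is a simply transitive action $(e,\xi)\mapsto e+\xi$ of $H^1(k,T)$ on $\mc E(k)$. Composing $j$ with the inversion of $T$ gives an involution $\iota$ of $\mc E(k)$ such that $G_{\iota e}=G_e$ and $\iota(e+\xi)=\iota e-\xi$.

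The fixed field of a Sylow $\ell$-subgroup of $\Gamma$ has degree prime to $\ell$, and it kills the prime-to-$\ell$ part of $H^1(k,T)$. By restriction and corestriction,
\begin{equation}\label{primary}
\begin{aligned}
g_3(G_{e+\xi})&=g_3(G_e)&&\text{if }\xi\in H^1(k,T)\{2\},\\
f_3(G_{e+\xi})&=f_3(G_e)&&\text{if }\xi\in H^1(k,T)\{3\}.
\end{aligned}
\end{equation}
Choose $e$ with $G_e$ split, and add to $e$ one half of the $3$-primary part of $\iota e-e$. We obtain $e_0\in\mc E(k)$ such that $f_3(G_{e_0})=0$ and $\iota e_0-e_0$ is $2$-primary. (Embeddings that are symmetric under inversion also appear in \cite[\S 8]{CLP}.) The second property determines $e_0$ modulo $H^1(k,T)\{2\}$. By (\ref{primary}), the map
\[q:H^1(k,T)\{3\}\to H^3(k,\mu_3^{\otimes 2}),\qquad q(\xi):=g_3(G_{e_0+\xi})\]
does not depend on any choice. It commutes with field extensions and with isomorphisms of data. In particular, $q(-\xi)=q(\xi)$.

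\begin{prop}\label{criterion}
If $(G,\alpha)$ is realizable, then $g_3(G)$ is in the image of $q$. The converse holds if $f_3(G)=0$.
\end{prop}

\begin{proof}
If $G=G_{e_0+\xi}$, then by (\ref{primary}) $g_3(G)$ is the value of $q$ at the $3$-primary part of $\xi$. Conversely, suppose that $f_3(G)=0$ and $g_3(G)=q(\xi)$. Then $f_3(G_{e_0+\xi})=0$ by (\ref{primary}), and so $G\cong G_{e_0+\xi}$ by (F2).
\end{proof}

\section{Two families of data}

\subsection{Four orthogonal long roots}
Four pairwise orthogonal long roots generate a subgroup $\on{SL}_2^4/\mu_2$ of the split group, where $\mu_2$ is embedded diagonally. For $a_1,\dots,a_4\in k^\times$, let $\alpha(a_1,a_2,a_3,a_4)$ be the datum of its maximal torus
\[T=\Big(\prod_{i=1}^4R^{(1)}_{k(\sqrt{a_i})/k}(\G_m)\Big)\Big/\mu_2.\]
Twisting by $\xi\in H^1(k,T)$ replaces this subgroup by $\on{SL}_1(Q)^4/\mu_2$, where the class of the quaternion algebra $Q$ is the coboundary of $\xi$ in $H^2(k,\mu_2)$. Hence every $e\in\mc E(k)$ determines a quaternion algebra $Q(e)$, compatibly with field extensions.

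\begin{lemma}\label{quaternion}
Let $\alpha=\alpha(a_1,a_2,a_3,a_4)$.
\begin{enumerate}[label=(\alph*)]
\item The algebra $Q(e)$ is split by each $k(\sqrt{a_i})$. If $Q(e)$ is split, so is $G_e$.
\item Let $G=\on{Aut}(H_3(O,\gamma))$. If $O$ contains a quaternion algebra $Q$ which is split by each $k(\sqrt{a_i})$, then $(G,\alpha)$ is realizable.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The $i$-th norm one torus is a maximal torus of $\on{SL}_1(Q(e))$. If $Q(e)$ is split, then $G_e$ contains a split torus of rank $4$.

(b) The group $G$ contains the spin group of the norm form of $O$, as the subgroup of type $D_4$ generated by the long roots. This form is the sum of two forms similar to the norm form of $Q$, so its spin group contains $\on{SL}_1(Q)^4/\mu_2$. It remains to embed each $k(\sqrt{a_i})$ in $Q$.
\end{proof}

\subsection{Subsystems of type $A_2\times A_2$}
Fix a subsystem $\Phi_1\sqcup\Phi_2$ of type $A_2\times A_2$, where $\Phi_1$ consists of long roots and $\Phi_2$ of short roots. Its stabilizer is
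\[W'=W(\Phi_1)\times W(\Phi_2)\times\{\pm1\}\cong S_3\times S_3\times\{\pm1\},\]
which contains a Sylow $3$-subgroup of $W$. A datum with $\Gamma\subseteq W'$ thus has the form $\alpha(L_1,L_2)^\delta$, where $L_1,L_2$ are cubic \'etale algebras and $\delta$ is a quadratic character. There is an exact sequence
\[1\to Z\to T_1\times T_2\to T\to 1,\]
where $T_i$ is the twist by $\delta$ of $R^{(1)}_{L_i/k}(\G_m)$, and $Z\cong\mu_3\otimes\delta$ projects isomorphically onto the twist of the scalars $\mu_3$ in each factor. Let $\partial:H^1(k,T)\to H^2(k,Z)$ be the coboundary.

Assume now that $\delta=1$. For $\lambda\in k^\times$, let $[\lambda]\in H^1(k,T)$ be the image of the class of $\lambda$ in $H^1(k,T_1)=k^\times/N(L_1^\times)$. For $e=(G_e,j)\in\mc E(k)$, the roots of $\Phi_1$ generate a subgroup $\on{SL}_1(D)$ of $G_e$, where $D$ has degree $3$. Its center is identified with $\mu_3$ by $j$, so its Tits class is an element $D(e)\in H^2(k,\mu_3)\subseteq\Br(k)$. We choose the isomorphism $Z\cong\mu_3$ so that $D(e+\xi)=D(e)+\partial\xi$. Since $\iota$ inverts the identification of the center, we have
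\begin{equation}\label{sign}D(\iota e)=-D(e).\end{equation}

\begin{lemma}\label{cubic}
Let $\alpha=\alpha(L_1,L_2)$.
\begin{enumerate}[label=(\alph*)]
\item There is an exact sequence
\[k^\times\xrightarrow{[\,\cdot\,]}H^1(k,T)\xrightarrow{\partial}\Br(L_1/k)\cap\Br(L_2/k)\to0.\]
The group $H^1(k,T)$ is $3$-primary, and it is zero if $L_1$ or $L_2$ is not a field.
\item For all $\xi$ and $\lambda$ we have $D(e_0+\xi)=\partial\xi$ and
\[q(\xi)\in\partial\xi\cup(k^\times),\qquad q(\xi+[\lambda])=q(\xi)\pm\partial\xi\cup(\lambda).\]
\item If $f_3(G)=0$ and $g_3(G)\in D\cup(k^\times)$ for some Brauer class $D$ split by $L_1$ and $L_2$, then $(G,\alpha)$ is realizable.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By Hilbert's Theorem 90, $H^2(k,T_i)$ injects into $\Br(L_i)$. This gives the image of $\partial$. The kernel of $\partial$ is the cokernel of $H^1(k,Z)\to H^1(k,T_1)\times H^1(k,T_2)$. Since $H^1(k,Z)$ surjects onto each factor, this cokernel is a quotient of either factor. All the assertions follow.

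(b) By (a) we have $\iota e_0=e_0$, so $D(e_0)=0$ by (\ref{sign}). Let $e=e_0+\xi$. Every field which splits $D(e)$ splits $G_e$, by (F4). Hence $q(\xi)\in\partial\xi\cup(k^\times)$ by (F5).

The group $G_{e+[\lambda]}$ is the twist of $G_e$ by the class of $\lambda$ in $H^1(k,\on{SL}_1(D))$. Twisting adds Rost invariants \cite[Lemme 7]{Gil00}. The inclusion $\on{SL}_1(D)\subseteq G_e$ has Rost multiplier $1$, because $\Phi_1$ consists of long roots. Finally, the Rost invariant of $\on{SL}_1(D)$ is $\lambda\mapsto\pm[D]\cup(\lambda)$; see \cite{GMS}, \cite{GQ}. The formula now follows from (F3).

(c) By (a) and (b), the values of $q$ on $\partial^{-1}(D)$ are all the elements of $D\cup(k^\times)$. Apply Proposition \ref{criterion}.
\end{proof}

Over the fixed field of a Sylow $3$-subgroup of $\Gamma$, every datum has the form $\alpha(L_1,L_2)$. Hence Lemma \ref{cubic}(b) shows that $q(0)=0$ for every datum.

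\section{Proof of Theorem \ref{realthm}}

We write $X_k$ for the space of orderings of $k$, which is compact and totally disconnected, and $k_P$ for the real closure at $P\in X_k$.

\begin{proof}[Proof of Theorem \ref{realthm}]
Assume (a). Taking $\alpha$ split, we see that every group of type $F_4$ over a finite extension $k'$ of $k(\sqrt{-1})$ is split. By (F1) and (F2), all symbols vanish in $H^3(k',\mu_2)$, and also in $H^3(k',\mu_3^{\otimes2})$ if $\mu_3\subseteq k'$. By the norm residue theorem \cite{Voe}, these groups are zero. This gives the bounds on $\on{cd}_2$ and $\on{cd}_3$.

Now let $k'$ be a finite extension of $k$, and let $a,b\in k'^\times$. Consider the octonion algebra $O=(-1,a,b)$, the group $G=\on{Aut}(H_3(O,1))$ and the datum $\alpha=\alpha(-1,a,b,b)$. Let $V\subseteq X_{k'}$ be the set where $a<0$ and $b<0$. Outside $V$ the group $G$ is split, and at the points of $V$ we may apply Lemma \ref{quaternion}(b) with $Q=(-1,-1)$. By (a), there is $e\in\mc E(k')$ with $G_e=G$. By Lemma \ref{quaternion}(a), $Q(e)=(-1,c)$ for some $c$, and $Q(e)$ is non-split exactly at the points of $V$. Thus $V=\{c<0\}$. The sets $\{a<0\}$ are therefore stable under intersection. They are stable under complement and generate the topology, so they are all the clopen sets.

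Assume (b). It passes to finite extensions, so we may take $k'=k$. We have $g_3=0$ for every $k$-group of type $F_4$. Since $I^3(k(\sqrt{-1}))=0$, the ideal $I^3(k)$ is torsion-free \cite[\S 35]{EKM}. By (F1) and Pfister's local-global principle, $k$-groups of type $F_4$ which are isomorphic over every $k_P$ are isomorphic; this is the case of $F_4$ in \cite{BP}.

Suppose that $(G,\alpha)$ is realizable over every $k_P$, and fix $e\in\mc E(k)$. For each $P$, choose $\xi_P\in H^1(k_P,T)$ such that $G_{e+\xi_P}\cong G_{k_P}$. Over $k_P$, the torus $T$ is a product of copies of $\G_m$, of its Weil restriction from $k_P(\sqrt{-1})$, and of the norm one torus. Hence $\xi_P=\varphi_*(-1)$ for a homomorphism $\varphi:\mu_2\to T$, which is defined over a finite subextension $F$ of $k_P/k$. Signatures are locally constant. So the $F$-groups $G_{e+\varphi_*(-1)}$ and $G_F$ are isomorphic over the real closures at all the points of a neighborhood of the ordering of $F$ induced by $k_P$.

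The map $X_F\to X_k$ is a local homeomorphism \cite[\S 1]{Sch94}. By compactness, we obtain a finite clopen partition $X_k=\bigsqcup V_i$, finite extensions $F_i/k$, homomorphisms $\varphi_i:\mu_2\to T_{F_i}$, and clopen sets $V_i'\subseteq X_{F_i}$ mapping bijectively onto $V_i$, such that $G_{e+\varphi_{i*}(-1)}\cong G$ at every point of $V_i'$. By SAP, there is $c_i\in F_i^\times$ which is negative exactly on $V_i'$. Set
\[\xi:=\sum_i\on{Cores}_{F_i/k}\varphi_{i*}(c_i).\]
Over $k_P$, the $i$-th summand is the sum of the restrictions of $\varphi_{i*}(c_i)$ at the orderings of $F_i$ above $P$. If $P\in V_i$, the only term of $\xi$ that can be non-zero is therefore $\varphi_{i*}(-1)$, at the point of $V_i'$ above $P$. Thus $G_{e+\xi}\cong G$ over every $k_P$, and hence over $k$.
\end{proof}

\section{Maximal tori over two-dimensional local rings}\label{local}

Let $A$ be a complete regular local ring with regular parameters $x,y$ and finite residue field $\F$ of characteristic $p\geq5$. We assume that $A^\circ:=A[1/xy]$ contains a field. Let $F$ be the fraction field of $A$, and let $F_x,F_y$ be its completions at the primes $(x)$ and $(y)$.

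\subsection{Monomial classes}
Let $\Pi$ be the Galois group of the extension of $F$ generated by the $n$-th roots of $1$, $x$ and $y$, for all $n$ prime to $p$. Then $\Pi=I\rtimes\widehat\Z$, where $I=\prod_{\ell\neq p}\Z_\ell(1)^2$. The absolute Galois groups of $F_x$ and $F_y$ surject onto $\Pi$, with pro-$p$ kernels. By Abhyankar's lemma, a datum which is unramified on $A^\circ$ is given by a homomorphism $\Pi\to W$. In particular, $\Gamma$ is the same over $F$, $F_x$ and $F_y$.

If $M$ is a finite $\Pi$-module of order prime to $p$, absolute purity \cite{Fuj} gives isomorphisms
\begin{equation}\label{monomial}
H^i(F_x,M)\cong H^i(A^\circ,M)\cong H^i(\Pi,M)\cong H^i(F_y,M).
\end{equation}
We call the classes of $H^i(F,M)$ which come from $A^\circ$ \emph{monomial}. Since $A^\circ$ is a Dedekind domain, these are the classes with no residue on $A^\circ$. A monomial class which vanishes over $F_x$ or over $F_y$ is zero.

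For $\ell=2,3$, the group $H^3(A^\circ,\mu_\ell^{\otimes2})$ has order $\ell$. It is generated by $\chi\cup(x)\cup(y)$, where $\chi$ is a character of order $\ell$ of $\Pi/I$. If $\mu_\ell\subseteq F$, then $\mc V:=A^{\circ\times}/A^{\circ\times\ell}$ has dimension $3$, and $H^2(A^\circ,\mu_\ell)$ has as a basis the three symbols of distinct elements of a basis of $\mc V$. If $\ell=3$ and $\mu_3\subseteq F$, the groups $H^2$ and $H^3$ are $\Lambda^2\mc V$ and $\Lambda^3\mc V$, and the monomial Brauer classes split by $F(a^{1/3})$, for $0\neq a\in\mc V$, form the plane $a\wedge\mc V$.

For a quadratic character $\delta$ of $\Pi$, the group $H^2(\Pi,\mu_3\otimes\delta)$ is zero if $\delta$ is non-trivial on $I$. Otherwise, the Hochschild--Serre spectral sequence gives an exact sequence
\begin{equation}\label{HS}
0\to H^1(\F,\Z/3\otimes\delta)^2\to H^2(\Pi,\mu_3\otimes\delta)\to H^0(\F,\mu_3^{\otimes-1}\otimes\delta)\to0,
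\end{equation}
in which the second map is restriction to $I$. The term on the left is zero if $\delta\neq1$.

We will also use the following fact several times.

\begin{lemma}\label{dvf}
Let $\ell\in\{2,3\}$. Let $E$ be a complete discretely valued field of residue characteristic different from $\ell$, let $\pi$ be a uniformizer, and let $\chi$ be an unramified character of order $\ell$. A Brauer class which is split by $E(\pi^{1/\ell})$ and by the extension defined by $\chi$ is a multiple of $\chi\cup(\pi)$.
\end{lemma}

\begin{proof}
The class has the form $\chi\cup(u)+n\,\chi\cup(\pi)$, where $u$ is a unit. The first summand is unramified and is split by a totally ramified extension, so it is zero.
\end{proof}

\subsection{Gluing at a crossing point}
Let $\alpha$ be a datum over $F$ which is unramified on $A^\circ$. We call a class of $H^1(F,T)$ \emph{monomial} if it comes from $H^1(A^\circ,T[9])$.

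\begin{lemma}\label{extend}
Every class of $H^1(F_x,T)\{3\}$ is the restriction of a monomial class. If $\xi$ is monomial, then so is $q(\xi)$.
\end{lemma}

\begin{proof}
The group $H^1(F_x,T)\{3\}$ is killed by $9$, so the first claim follows from (\ref{monomial}). The completion of $A^\circ$ at a maximal ideal has a coefficient field $\kappa$, which is a local field. Over this completion, $\alpha$ and $\xi$ are extended from $\kappa$. Hence $q(\xi)$ is extended from $H^3(\kappa,\mu_3^{\otimes2})=0$, and it has no residue.
\end{proof}

\begin{lemma}\label{subsystem}
If $H^1(F_x,T)\{3\}\neq0$, then $\Gamma$ is conjugate to a subgroup of $W'$.
\end{lemma}

\begin{proof}
Let $\Pi_1$ be the kernel of the action of $\Pi$ on $\mu_3$; it has index at most $2$ and acts trivially on $I/3I$. Hence the prime-to-$3$ parts of $I$ and of $\widehat\Z\cap\Pi_1$ generate a normal subgroup $\Pi_0$ of $\Pi$, of order prime to $3$, such that $\Pi_1/\Pi_0$ is a pro-$3$-group.

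By assumption $H^1(\Pi,T[3])\neq0$, so $T[3]^{\Pi_0}\neq0$, and therefore $T[3]^{\Pi_1}\neq0$. It follows that $T[3]$ has a $\Pi$-stable subgroup of order $3$. The roots which vanish on it form a $\Gamma$-stable subsystem. Elements of order $3$ in a group of type $F_4$ have centralizers of type $A_2\times A_2$, $B_3$ or $C_3$, as one reads from the extended Dynkin diagram.

In the last two cases, a Sylow $3$-subgroup of $\Gamma$ fixes a non-zero character of $T$. Over its fixed field, $\alpha$ is then $\alpha(L_1,L_2)$ with $L_1$ or $L_2$ split. By Lemma \ref{cubic}(a) and corestriction we get $H^1(F_x,T)\{3\}=0$, a contradiction.
\end{proof}

\begin{prop}\label{gluing}
Let $g\in H^3(F,\mu_3^{\otimes2})$ be monomial. Let $\xi_x\in H^1(F_x,T)\{3\}$ and $\xi_y\in H^1(F_y,T)\{3\}$ be such that $q(\xi_x)$ and $q(\xi_y)$ are the restrictions of $g$. Then there exist a sign $\epsilon$ and $\xi\in H^1(F,T)\{3\}$ such that
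\[q(\xi)=g,\qquad \xi_{F_x}=\xi_x,\qquad \xi_{F_y}=\epsilon\xi_y.\]
If $g=0$, one may take $\epsilon=1$.
\end{prop}

\begin{proof}
If $\Gamma$ is not conjugate to a subgroup of $W'$, then $\xi_x$ and $\xi_y$ are zero by Lemma \ref{subsystem}. In that case $g=0$, and we take $\xi=0$. So we may assume that $\alpha=\alpha(L_1,L_2)^\delta$. Let $F'/F$ be the extension of degree at most $2$ defined by $\delta$. For every extension $E/F$, set $\mc A(E):=\partial(H^1(E,T)\{3\})$.

\emph{Step 1. It suffices to find $\epsilon$ and $D\in\mc A(F)$ such that $D$ restricts to $\partial\xi_x$ and $\epsilon\,\partial\xi_y$, and $g_{F'}\in D_{F'}\cup(F'^\times)$.}

Since $q$ is even, we may replace $\xi_y$ by $\epsilon\xi_y$. Let $\mc S$ be the set of $\xi\in H^1(F',T)$ such that $\partial\xi=D$, $q(\xi)=g$, and $\xi$ restricts to $\xi_x$ and $\xi_y$ over the fields $F'F_x$ and $F'F_y$. By Lemma \ref{cubic}, there is $\xi'$ satisfying the first two conditions. Over $F'F_x$ we have $\xi_x=\xi'+[\lambda_x]$ with $D\cup(\lambda_x)=0$, so $\lambda_x$ is a reduced norm from the algebra of degree $3$ with class $D$, by (F5). The same holds at $y$. By weak approximation in this algebra, there is a reduced norm $\lambda\in F'^\times$ which agrees with $\lambda_x$ and $\lambda_y$ up to cubes. Then $\xi'+[\lambda]\in\mc S$.

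By Lemma \ref{cubic}, $\mc S$ is a coset of a subgroup of the $3$-primary group $H^1(F',T)$. It is stable under $\on{Gal}(F'/F)$, so by averaging it contains an invariant element. Restriction along an extension of degree at most $2$ identifies the $3$-primary part of a cohomology group with the invariant $3$-primary classes. Hence this element descends to the required class over $F$.

\emph{Step 2. The case $g=0$.}

We must show that $\mc A(F)\to\mc A(F_x)\times\mc A(F_y)$ is surjective. There is an open subgroup of $\Pi$ whose index is a power of $2$ and which acts on $\Phi$ through a $3$-group and trivially on $\mu_3$. By corestriction we may replace $F$, $F_x$, $F_y$ by the corresponding extensions. The Brauer groups of the two new completions still have the description as exterior squares given above. Now $\delta=1$ and $L_i=F(a_i^{1/3})$, and Lemma \ref{cubic}(a) computes $\mc A$.

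If some $L_i$ is split, there is nothing to prove. If $L_1\cong L_2$, then $\mc A$ consists of all the symbols $(a_1,f)$, and we conclude by weak approximation. Otherwise $a_1$ and $a_2$ are independent modulo cubes, over $F$ and over both completions. Then $\mc A(F_x)$ and $\mc A(F_y)$ are generated by $(a_1,a_2)$. Let $\theta^3=a_2/a_1$. For $z\in F(\theta)^\times$ we have
\[(a_1,N(z))=(a_2,N(z))\in\mc A(F),\]
because $(a_2/a_1,N(z))=0$. For $z=\theta^n$ this class is $n(a_1,a_2)$. It remains to choose $z$ close to suitable powers of $\theta$ at the two places.

\emph{Step 3. The case $g\neq0$.}

Extend $\xi_x$ and $\xi_y$ to monomial classes, and let $D_x,D_y\in\mc A(F)$ be their coboundaries, which are monomial. By Lemma \ref{extend}, $q$ takes the value $g$ on both extensions. By Lemma \ref{cubic}(b), $g_{F'}$ lies in $D_x\cup(F'^\times)$ and in $D_y\cup(F'^\times)$. In particular, $D_x$ and $D_y$ are non-zero. If $D_y=\epsilon D_x$ for a sign $\epsilon$, we take $D=D_x$.

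Otherwise $D_x$ and $D_y$ are linearly independent, so $\delta=1$ by (\ref{HS}). We claim that $L_1$ and $L_2$ are the same cyclic extension. If $\mu_3\subseteq F$, this holds because the planes $a_1\wedge\mc V$ and $a_2\wedge\mc V$ both contain $D_x$ and $D_y$. If $\mu_3\not\subseteq F$, then by (\ref{HS}) every monomial class of order $3$ has the form $\chi\cup(f)$ with $f\in A^{\circ\times}$. By Lemma \ref{dvf}, a cubic extension ramified at $(x)$ or $(y)$ cannot split two independent classes of this form. So $L_1$ and $L_2$ are both the extension defined by $\chi$.

Let $\psi$ be a character defining $L_1$. In both cases we may write
\[D_x=\psi\cup(f_1),\qquad D_y=\psi\cup(f_2),\qquad f_1,f_2\in A^{\circ\times}.\]
The independence of $D_x$ and $D_y$ implies that $\psi\cup(f_1)\cup(f_2)\neq0$, so this class is $\pm g$. Multiplying $f_2$ by a large power of $(x/y)^3$, we may assume that $v_x(f_1)<v_x(f_2)$ and $v_y(f_2)<v_y(f_1)$. Set $f:=f_1+f_2$ and $D:=\psi\cup(f)\in\mc A(F)$. Then $D$ agrees with $D_x$ over $F_x$ and with $D_y$ over $F_y$. The Steinberg relation $(f_1/f)\cup(f_2/f)=0$ gives $(f_1)\cup(f_2)=(f)\cup(f_2/f_1)$. Hence $g=\pm D\cup(f_2/f_1)$, and Step 1 applies with $\epsilon=1$.
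\end{proof}

\subsection{Obstructions}
The next three lemmas are used to construct counterexamples.

\begin{lemma}\label{rigid}
Let $\chi$ be a character of order $3$ of $\Pi/I$, and set $D_0:=\chi\cup(xy)$. Let $D\in\Br(F)$ be split by $F((xy)^{1/3})$ and by the extension defined by $\chi$, and assume that $g:=\chi\cup(x)\cup(y)$ lies in $D\cup(F^\times)$. Then there is a sign $s$ such that $D=sD_0$ over both $F_x$ and $F_y$.
\end{lemma}

\begin{proof}
Starting from $\on{Spec}A$, we repeatedly blow up crossing points of the total transform of $xy=0$. This total transform is a chain of curves $C_0,\dots,C_n$, whose ends are the strict transforms of $x=0$ and $y=0$. Any other curve is separated from the crossing points after finitely many steps, because the orders of $x$ and $y$ along its normalization undergo the Euclidean algorithm. We may thus assume that $D$ is monomial at each crossing point. The parameters at such a point form a basis of the group of monomials in $x$ and $y$, so $g$ and $D_0$ are non-zero there.

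Let $v_i$ be the valuation of $C_i$, and let $E_i$ be the corresponding completion of $F$. We claim that $D=s_iD_0$ over $E_i$, for a sign $s_i$. If $3\nmid v_i(xy)$, this follows from Lemma \ref{dvf}, since $g\neq0$ over $E_i$.

Suppose that $3\mid v_i(xy)$. Then $0<i<n$, and there is a basis $z,\pi$ of the monomials such that $\pi$ is a uniformizer and the residue field of $E_i$ is $\F(z)$. Since $xy$ is not a cube, it equals $z^{\pm1}$ up to the cube of a monomial. The residue of $D$ is a multiple of $\chi$ which vanishes over $\F(z^{1/3})$, so it is zero. Thus $D$ is unramified, and the residue of $g\in D\cup(E_i^\times)$ is a multiple of the specialization of $D$. This residue is $\pm\chi\cup(z)\neq0$. Hence $D=\pm\chi\cup(z)=\pm D_0$ over $E_i$, which proves the claim.

At the point $C_{i-1}\cap C_i$, the monomial class $D-s_{i-1}D_0$ vanishes on one branch, and therefore on the other. So $s_i=s_{i-1}$ for all $i$, and $s_0=s_n$.
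\end{proof}

\begin{lemma}\label{nolink}
Let $u\in A^\times$ be a non-square, and set $s:=1+x/y$. A quaternion algebra $Q$ over $F$ which is split by the square roots of $x$, $u$, $ux$ and $us$ is split.
\end{lemma}

\begin{proof}
At a prime of height one different from $(x)$, the elements $x$, $u$ and $ux$ are units. A non-trivial residue of $Q$ would be equal to the square class of each of them, which is impossible. So $Q$ is monomial and has no residue at $(y)$. It follows that $Q$ is split or $Q=(u,x)$.

Consider the valuation given by the exceptional divisor of the blow-up of the closed point. Its residue field is $\F(x/y)$, and the residue of $(u,x)$ is the class of $u$. The extension $F(\sqrt{us})/F$ is unramified at this valuation, and its residue field is a rational function field over $\F$. Since $u$ is not a square there, $(u,x)$ is not split by $F(\sqrt{us})$.
\end{proof}

\begin{lemma}\label{exclusive}
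If $G$ is a group of type $F_4$ over $F_x$, then $f_3(G)=0$ or $g_3(G)=0$.
\end{lemma}

\begin{proof}
Assume that $g_3(G)\neq0$, and let $\alpha$ be the datum of a maximal torus of $G$. It is given by a homomorphism $\Pi\to W$, since $p$ does not divide $|W|$. By (\ref{primary}), it suffices to show that $H^1(F_x,T)\{2\}=0$.

Write $g_3(G)=q(\xi)$. Then $\xi\neq0$, so $\alpha=\alpha(L_1,L_2)^\delta$ by Lemma \ref{subsystem}. If $\delta=1$, we conclude by Lemma \ref{cubic}(a). Assume that $\delta\neq1$. By Lemma \ref{cubic}(b), applied over the quadratic extension defined by $\delta$, we have $\partial\xi\neq0$. By (\ref{HS}), $\delta$ is the character giving the action on $\mu_3$, and $\partial\xi$ is non-zero on $I$.

Let $\Pi_1=\ker\delta$. As we saw in the proof of Lemma \ref{subsystem}, $\Pi_1$ has a normal $3$-complement, so it has no quotient $S_3$. Since $\partial\xi$ is split by $L_1$ and $L_2$ over $\Pi_1$, both $\Pi_1$ and $I$ act on each $\Phi_i$ through the group of rotations of order $3$. A Sylow $2$-subgroup of $\Gamma$ is thus generated by an involution $w$ with $\delta(w)=-1$. It acts on the image of $I$ by inversion, so it acts on the plane of each $\Phi_i$ as a reflection. Every reflection preserving a lattice of type $A_2$ permutes one of its bases. Hence $T_1\times T_2$ is quasi-trivial over the fixed field of $w$. This field has odd degree and $Z$ has order $3$, so $H^1(F_x,T)\{2\}=0$.
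\end{proof}

\section{Patching maximal tori}

Let $K$ be as in Theorem \ref{mainthm}, and let $\mc X$ be a regular projective model of $K$ whose special fiber $X$ has simple normal crossings. If $C$ is a component of $X$, we write $K_C$ for the completion of $K$ along $C$. Its residue field is a global function field.

We follow the notation of \cite{HHK15}. Let $\mc P$ be a finite set of closed points of $X$ which contains the crossing points and meets every component. Let $\mc U$ be the set of components of $X\setminus\mc P$. Each $\zeta\in\mc P\cup\mc U$ has an associated field $F_\zeta\supseteq K$. If $U\in\mc U$ has closure $C$ and $P\in\mc P\cap C$, the \emph{branch field} of $(P,U)$ is the completion of $F_P$ along $C$. It contains $F_P$ and $K_C\supseteq F_U$. We need the following results.
\begin{enumerate}[label=(P\arabic*)]
\item Let $H$ be a linear algebraic $K$-group. Any family of $H$-torsors over the $F_\zeta$, with isomorphisms over the branch fields, is induced by an $H$-torsor over $K$ \cite[Theorem 2.3 and \S 3]{HHK15}.
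\item For $\ell=2,3$, a class of $H^3(K,\mu_\ell^{\otimes2})$ which vanishes over $F_P$ for every point $P\in X$, closed or not, is zero \cite[Theorem 3.2.3]{HHK14}.
\item A $K$-variety with a $K_C$-point has an $F_U$-point for every sufficiently small non-empty open subset $U$ of $C$ \cite[Proposition 5.8]{HHK15}.
\item The completion of $K$ at any discrete valuation contains some $F_\zeta$ \cite[Proposition 7.4]{HHK15}. So does $F_P$, for every $P\in X$.
\end{enumerate}
The embeddings which realize $\alpha$ in $G$ are the points of a smooth variety \cite{Lee}, so (P3) applies to realizability.

\begin{lemma}\label{patchdata}
Let $G$ be a $K$-group of type $F_4$. Let $\mc S$ be a subset of $\mc P\cup\mc U$ such that, if $P\in\mc S$, then every $U$ whose closure contains $P$ is in $\mc S$. Suppose given, for each $\zeta\in\mc S$, a datum $\alpha_\zeta$ over $F_\zeta$ such that $(G_{F_\zeta},\alpha_\zeta)$ is realizable. Suppose also given isomorphisms $\alpha_P\cong\alpha_U$ over the branch fields, for $P,U\in\mc S$. Then these are induced by a datum $\alpha$ over $K$ such that $(G,\alpha)$ is locally realizable.
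\end{lemma}

\begin{proof}
For $U\notin\mc S$, let $\alpha_U$ be the datum of any maximal torus of $G_{F_U}$. Let $P\notin\mc S$. Over the branch field of $(P,U)$, choose a maximal torus $S$ of $G$ with datum $\alpha_U$, and a regular element of $\on{Lie}S$. The conjugation map $G\times\on{Lie}S\to\on{Lie}G$ is smooth at this element. By the implicit function theorem, the connected centralizer of any nearby element is conjugate to $S$ over the branch field.

The field $F_P$ is dense in the product of the branch fields at $P$. Hence $G_{F_P}$ has a maximal torus whose datum $\alpha_P$ is isomorphic to $\alpha_U$ on each branch $(P,U)$. We obtain $\alpha$ by applying (P1) to $W$, and $(G,\alpha)$ is locally realizable by (P4).
\end{proof}

\begin{prop}\label{fthree}
If $f_3(G)\neq0$, then $G$ does not satisfy the local-global principle.
\end{prop}

\begin{proof}
Let $\mc X$ be adapted to $G$. By (P2), $f_3(G)$ is non-zero over $F_{P_0}$ for some $P_0\in X$. We may take $P_0$ closed. Indeed, a non-zero class over $K_C$ has a non-zero residue in the Brauer group of the global function field of $C$, and this residue is non-zero at some closed point.

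Choose parameters $x,y\in K$ at $P_0$ such that the normal crossings divisor is contained in $xy=0$, and a unit $u\in K$ at $P_0$ with non-square residue. The classes $f_3(G)$ and $g_3(G)$ are monomial over $F_{P_0}$, so the second one vanishes by Lemma \ref{exclusive}. Therefore $G$ becomes $\on{Aut}(H_3(O,\gamma))$ over $F_{P_0}$, where $O=(u,x,y)$. As the residue field is finite, $(u,-1)$ is split over $F_{P_0}$. It follows that $O=(u,x,z)$, where $z=y/x$, and that $(u,x)$ is split by the square roots of $x$, $u$ and $ux$.

Blow up $P_0$, and let $C$ be the exceptional curve. The field $K_C$ contains $F_{P_0}$, has uniformizer $x$, and has residue field $\F(z)$, where $\F$ is the residue field of $P_0$. The group $G_{K_C}$ is not split. By Lemma \ref{quaternion}(b) and (P3), $\alpha_U:=\alpha(x,u,ux,u)$ is realizable in $G$ over $F_U$, for a small open subset $U\subseteq C$. We may assume that $U$ does not contain the point $P\in C$ given by $z=1$, and that $U\in\mc U$.

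The point $P$ lies on no other component, and it has parameters $x$ and $t:=z-1$. Since $z$ is a square in $F_P$, the group $G_{F_P}$ is split. Hence it realizes
\[\alpha_P:=\alpha(x,u,ux,us),\qquad s:=1+x/t.\]
The element $s$ is a square in the branch field of $(P,U)$. This gives an isomorphism $\alpha_P\cong\alpha_U$ which respects the four orthogonal roots. Let $\alpha$ be the datum given by Lemma \ref{patchdata} for $\mc S=\{P,U\}$.

Suppose that $G=G_e$ for some $e\in\mc E(K)$. By Lemma \ref{quaternion}(a) and Lemma \ref{dvf}, $Q(e_{K_C})=(u,x)$, and this algebra is not split over the branch field. On the other hand, $Q(e_{F_P})$ is split by Lemma \ref{nolink}. The two algebras agree over the branch field, which is a contradiction.
\end{proof}

\begin{prop}\label{cycle}
If $f_3(G)=0$ and $\Delta(G)$ contains a cycle, then $G$ does not satisfy the local-global principle.
\end{prop}

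\begin{proof}
Let $g=g_3(G)$. Let $C_1,\dots,C_n$ be the vertices of a cycle, and let $P_i\in C_i\cap C_{i+1}$ be its edges, with indices modulo $n$. Let $x_i,y_i$ be equations of the two components at $P_i$. Over $F_{P_i}$ we have $g=\chi_i\cup(x_i)\cup(y_i)$, for a non-trivial cubic character $\chi_i$ of the residue field. Set
\[D_{P_i}:=\chi_i\cup(x_iy_i),\qquad\alpha_{P_i}:=\alpha(L_1,L_2),\]
where $L_1=F_{P_i}((x_iy_i)^{1/3})$ and $L_2$ is defined by $\chi_i$. Since $g=D_{P_i}\cup(y_i)$, this datum is realizable in $G$ over $F_{P_i}$, by Lemma \ref{cubic}(c).

Let $\kappa_i$ be the function field of $C_i$, and let $B_i\in\Br(\kappa_i)$ be the residue of $g$. It is non-zero at $P_{i-1}$ and $P_i$, and it determines $g$ over $K_{C_i}$ because $\kappa_i$ has cohomological dimension $2$. By the Grunwald--Wang theorem, there is a cubic character $\psi_i$ of $\kappa_i$ which is non-trivial at all the places where $B_i$ is non-zero, and which restricts to $\chi_{i-1}$ at $P_{i-1}$ and to $\chi_i$ at $P_i$. Then $B_i\in\psi_i\cup(\kappa_i^\times)$. We view $\psi_i$ as an unramified character of $K_{C_i}$.

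By weak approximation in $\kappa_i$, there is a uniformizer $\pi_i$ of $K_{C_i}$ which agrees up to cubes with $x_{i-1}y_{i-1}$ and $x_iy_i$ in the two branch fields. Set $D_{C_i}:=\psi_i\cup(\pi_i)$. Comparing residues, we see that $g\in D_{C_i}\cup(K_{C_i}^\times)$. So $G$ realizes over $K_{C_i}$ the datum given by the pair of cubic extensions defined by $\pi_i^{1/3}$ and $\psi_i$. These extensions descend to $K$ by Krasner's lemma. By (P3), the resulting datum $\alpha_{U_i}$ is realizable in $G$ over $F_{U_i}$, for a small open subset $U_i\subseteq C_i$.

On each of the $2n$ branches of the cycle, the two pairs of cubic extensions are isomorphic, and the classes $D_{P_j}$ and $D_{C_i}$ agree and are non-zero. We use the induced isomorphisms of data, except on the branch $(P_n,U_1)$, where we compose with $-1\in W$. Lemma \ref{patchdata} gives a datum $\alpha$ such that $(G,\alpha)$ is locally realizable.

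Suppose that $G=G_e$ for some $e\in\mc E(K)$. By Lemma \ref{cubic} and Lemma \ref{dvf}, we have $D(e_{K_{C_i}})=s_iD_{C_i}$ for a sign $s_i$. By Lemma \ref{cubic} and Lemma \ref{rigid}, $D(e_{F_{P_i}})$ is the same multiple of $D_{P_i}$ on both branches at $P_i$. It follows that $s_1=s_2=\dots=s_n$. On the last branch, (\ref{sign}) gives $s_n=-s_1$, a contradiction.
\end{proof}

\section{Proofs of Theorem \ref{mainthm} and Theorem \ref{twistthm}}

\begin{proof}[Proof of Theorem \ref{twistthm}]
Set $g:=g_3(G)$. Start from a model adapted to $G$, and blow up closed points until the special fiber and the ramification divisors of $g$ and $\alpha$ together have simple normal crossings. By (P3) and Proposition \ref{criterion}, we may choose $\mc P$ so that for every $U\in\mc U$ there is $\xi_U\in H^1(F_U,T)\{3\}$ with $q(\xi_U)=g$. At each $P\in\mc P$ we are in the setting of Section \ref{local}: for suitable parameters, $\alpha$ is unramified on $A^\circ$, the class $g$ is monomial, and the branch fields are among $F_x$ and $F_y$.

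If $P$ lies on a single component, with open part $U$, we extend the restriction of $\xi_U$ to the branch field to a monomial class $\xi_P$. By Lemma \ref{extend}, $q(\xi_P)=g$. If $P$ lies on two components, with open parts $U$ and $U'$, Proposition \ref{gluing} gives a sign $\epsilon_P$ and a class $\xi_P$ with $q(\xi_P)=g$ which restricts to $\xi_U$ and to $\epsilon_P\xi_{U'}$.

By (P1), we may patch trivial $\{\pm1\}$-torsors, using $\epsilon_P$ on the branch $(P,U')$ and the identity on all the other branches. We obtain $\delta\in H^1(K,\{\pm1\})$, which is trivial over every completion by (P4). The datum $\alpha^\delta=(T^\delta,\Phi)$ is identified with $\alpha$ over each $F_\zeta$, and on the branch $(P,U')$ the two identifications differ by $\epsilon_P$. Hence the $\xi_\zeta$ form a compatible family of classes for $T^\delta$. By (P1), they come from a class $\xi\in H^1(K,T^\delta)$, which we may replace by its $3$-primary part. We have $q(\xi)=g$ over every $F_\zeta$, and so over $K$, by (P2) and (P4). By Proposition \ref{criterion}, $(G,\alpha^\delta)$ is realizable.
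\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
The two conditions are necessary by Proposition \ref{fthree} and Proposition \ref{cycle}. Assume that they hold, and let $(G,\alpha)$ be locally realizable.

Blowing up a closed point $P$ of an adapted model does not create a cycle in $\Delta(G)$. Indeed, if $g_3(G)$ vanishes over $F_P$, the new vertex is isolated. Otherwise $g_3(G)=\chi\cup(x)\cup(y)$ over $F_P$, and this class is non-zero at the two new crossing points of $xy=0$. The blow-up then subdivides an edge of $\Delta(G)$ or attaches a leaf.

We may therefore repeat the previous proof with $\Delta(G)$ a forest. Choose signs $s_U$ such that $s_{U'}=\epsilon_Ps_U$ for every edge $P$ of $\Delta(G)$, and replace each $\xi_U$ by $s_U\xi_U$. At the edges of $\Delta(G)$, the class $s_U\xi_P$ now agrees with the classes on both branches. At the other crossing points $g_3(G)$ vanishes, so Proposition \ref{gluing} applies to the new classes with $\epsilon=1$. At the remaining points of $\mc P$ we extend as before. Thus we may take $\delta=1$, and $(G,\alpha)$ is realizable.
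\end{proof}

\section{Examples}

\begin{rmk}
The graph $\Delta(G)$ can contain cycles when $f_3(G)=0$. Let $\pi$ be a uniformizer of the local field $k$, let $\chi$ be an unramified cubic character of $k$, and let $D$ be the division algebra with class $\chi\cup(\pi)$. Let $K$ be the function field of the curve $w^2=t(1-t)(t-\pi^2)$, and let $G=\on{Aut}(J(D,t))$. The right-hand side of the equation is a square on the annulus $|\pi|^2<|t|<1$, and the special fiber of the minimal model is a cycle of four components. The parameters at its crossing points are $(t,\pi/t)$ or $(t/\pi,\pi^2/t)$, so $\chi\cup(\pi)\cup(t)$ is non-zero at each of them. By Theorem \ref{mainthm}, $G$ does not satisfy the local-global principle.
\end{rmk}

\begin{rmk}
The principle also fails over $K=\Q(t)$. Let
\[Q=(13,65),\qquad O=(13,65,1+t),\qquad s=1+65/t,\]
and take $G=\on{Aut}(H_3(O,1))$ and $\alpha=\alpha(65,13,5,13s)$. The algebra $Q$ ramifies exactly at $5$ and $13$, and it is split by the square roots of $65$, $13$, $5$ and $-13$.

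Let $v$ be a discrete valuation of $K$. If $v$ lies above a prime other than $5$ and $13$, then $G$ is split over $K_v$. If $v$ lies above $5$ or $13$, then either $v(t)>0$ and $G$ is split, or $s$ is a square in $K_v$. If $v$ is trivial on $\Q$, it is given by a point $t_0$ of the projective line. For $t_0\neq-1,\infty$, the algebra $O$ is extended over $K_v$ from a number field, and it is split because $Q$ is split over $\R$. For $t_0=\infty$ and $t_0=-1$, the element $13s$ has the square class of $13$ and $-13$, respectively. By Lemma \ref{quaternion}(b), $(G,\alpha)$ is realizable over every $K_v$.

However, $(G,\alpha)$ is not realizable even over $\Q_5(t)$. This follows from the last paragraph of the proof of Proposition \ref{fthree}, applied to the point $t=0$ of the special fiber of $\mathbb P^1_{\Z_5}$, with $x=65$ and $u=13$.
\end{rmk}

\end{document}
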